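# Sharp Plünnecke–Ruzsa inequalities for convex bodies and log-concave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal constant in the Plünnecke–Ruzsa inequality for convex bodies, in every dimension and for any number of summands. We show that the optimal constant in the Soprunov–Zvavitch Bézout inequality is $r^r/r!$. By a different method, we prove the functional inequality

$$\int f\int f\star g\star h\le\binom{n}{n/2}\int f\star g\int f\star h$$

for sup-convolutions of log-concave functions on $\mathbb R^n$. This constant is optimal in even dimensions, and optimal up to a factor $1+O(1/n)$ in odd dimensions.

## 1. Introduction

A convex body is a nonempty compact convex subset of $\mathbb R^n$. We write $|\cdot|$ for volume, $V$ for mixed volume, and $K[j]$ for $j$ copies of $K$. Let $c_{n,m}$ be the least constant such that

$$|A|^{m-1}|A+B_1+\dots+B_m|\le c_{n,m}\prod_{i=1}^m|A+B_i|$$

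for all convex bodies, and put $c_n=c_{n,2}$.

### Previous results

**Bodies.** Bobkov and Madiman [1] proved $c_{n,m}\le(m+1)^n$. Fradelizi, Madiman and Zvavitch [6] proved $c_2=1$, $c_3=4/3$ and

$$(4/3+o(1))^n\le c_n\le\big((1+\sqrt5)/2\big)^n,$$

and conjectured that $c_4=3/2$. Ndiaye [14] proved $c_{n,3}<1.755^n$ and $c_{n,m}<2^n$, and gave lower bounds for all $m$. Manui, Ndiaye and Zvavitch [13] showed that these lower bounds are the exact constants when $A,-B_1,\dots,-B_m$ are anti-blocking. The value of $c_n$ for $n>3$ is listed as unknown in [12].

**Mixed volumes.** Soprunov and Zvavitch [17] asked for the least $b_{n,r}$ such that

$$|A|^{r-1}V(L_1,\dots,L_r,A[n-r])\le b_{n,r}\prod_{i=1}^rV(L_i,A[n-1]).$$

They found the sharp constant $r^r/r!$ when the $L_i$ are zonoids. For general bodies, Ndiaye [14] improved bounds of Xiao and of Brazitikos, Giannopoulos and Liakopoulos to $b_{n,r}\le\min_{1\le k\le r}2^{k(k-1)/2}n^{r-k}/(r-k)!$.

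**Functions.** Put $(f\star g)(x)=\sup_af(a)g(x-a)$. Madiman, Manui, Zawalski and Zvavitch [12] proved the inequality in the abstract with a constant $c^n$, where $c<26$. They left the optimal constant open.

### Main results

A *fractional partition* of $[m]=\{1,\dots,m\}$ is a finite family of sets $S_j\subseteq[m]$ with weights $\beta_j>0$ such that $\sum_{j:\,i\in S_j}\beta_j=1$ for every $i$. For $k\in\mathbb Z_{\ge0}^m$, write $k(S)=\sum_{i\in S}k_i$ and $|k|=k([m])$. Write $B_S=\sum_{i\in S}B_i$.

**Theorem A.** *Fix a fractional partition of $[m]$. The least $C$ such that*

$$\frac{|A+B_{[m]}|}{|A|}\le C\prod_j\left(\frac{|A+B_{S_j}|}{|A|}\right)^{\beta_j}$$

*for all convex bodies in $\mathbb R^n$ with $|A|>0$ is $\max_{|k|\le n}D(k)$, where*

$$D(k)=\binom n{|k|}\prod_j\left[\binom{|k|}{k(S_j)}\Big/\binom n{k(S_j)}\right]^{\beta_j}.$$

*The partition into singletons gives $c_{n,m}$. In particular, if $a+b+c=n$ and the integers $a,b,c$ differ by at most one, then*

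$$c_n=\frac{(n-a)!\,(n-b)!\,(n-c)!}{n!\,a!\,b!\,c!}\sim\frac2{\sqrt{\pi n}}\left(\frac43\right)^n.$$

*Moreover, $\sup_mc_{n,m}=\max_{1\le r\le n}\binom nr(r/n)^r\le e^{n/e}$.*

Thus $c_4=3/2$, $c_5=9/5$ and $c_6=12/5$. The anti-blocking Plünnecke–Ruzsa constants of [13] hold for all convex bodies.

**Theorem B.** *Let $1\le r\le n$, and let $A,L_1,\dots,L_r,M_1,\dots,M_{n-r}$ be convex bodies. For $S\subseteq[r]$ put*

$$v(S)=V\big(A[r-|S|],(L_i)_{i\in S},M_1,\dots,M_{n-r}\big),\qquad \pi(S)=\frac{r!}{(r-|S|)!}\,\frac{v(S)}{v(\emptyset)},$$

*assuming $v(\emptyset)>0$. For every fractional partition of $[r]$,*

$$\pi([r])\le\prod_j\pi(S_j)^{\beta_j},$$

*and equality can occur with both sides positive. In particular, $b_{n,r}=r^r/r!$.*

**Theorem C.** *Let $m\ge2$, and let $f,g_1,\dots,g_m$ be upper semicontinuous log-concave functions on $\mathbb R^n$ with finite positive integrals. Then*

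$$\left(\int f\right)^{m-1}\int f\star g_1\star\dots\star g_m\le\frac{(n!)^{m-1}}{\Gamma(1+n-n/m)^m}\prod_{i=1}^m\int f\star g_i.$$

*The optimal constant is at least $(n!)^{m-1}/\prod_i(n-k_i)!$ whenever $|k|=n$. Hence the stated constant is optimal if $m$ divides $n$, and is always optimal up to a factor $1+O_m(1/n)$.*

Section 5 gives consequences for Firey sums and for the volume-to-projection ratio, both studied in [13]. We do not determine the exact functional constant when $m\nmid n$.

### Sources of the methods

The proof of Theorem B uses the Monge–Ampère argument of Popovici [16] and Lehmann–Xiao [11] for the reverse Khovanskii–Teissier inequality. See [10] for an algebraic proof of that inequality and [9] for a recent generalization.

Hu and Xiao [8, Section 2] restricted that inequality to complete intersections and obtained Theorem B for partitions into two sets, with $M_i=A$. Their result and the termwise comparison of [6] already suffice for the two-summand case of Theorem A, although this seems to have gone unnoticed. For more summands, iteration loses sharpness: it gives $r!$ in place of $r^r/r!$. The extremal examples are variants of those in [6, 13, 14].

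Theorem C needs another method, because integrals of sup-convolutions have no polynomial expansion. We filter $f$ by the solutions of an obstacle problem, in analogy with the sets of least expansion used by Plünnecke, Ruzsa and Petridis [15]. Each layer satisfies a Plünnecke inequality with constant one. The Prékopa–Leindler inequality then controls the distribution of the layers.

## 2. Proof of Theorem B

We use Finner's inequality [4]. Given a fractional partition, finite sets $E_i$, and functions $F_j\ge0$ on $\prod_{i\in S_j}E_i$, it states that

$$\sum_{x\in\prod_iE_i}\ \prod_jF_j(x|_{S_j})^{\beta_j}\le\prod_j\Big(\sum F_j\Big)^{\beta_j}.\tag{1}$$

The next lemma is noted in [14] for ordinary partitions and real matrices.

**Lemma 1.** *Let $H_1,\dots,H_r$ be positive semidefinite Hermitian $r\times r$ matrices. Let $\delta(S)$ be the coefficient of $\prod_{i\in S}t_i$ in $\det(I+\sum_it_iH_i)$. Then $\delta([r])\le\prod_j\delta(S_j)^{\beta_j}$.*

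*Proof.* For vectors $z_1,\dots,z_r$, let $d_i$ be the squared distance from $z_i$ to the span of its predecessors. The Gram determinant $\operatorname{Gr}(z_i:i\in S)$ is at least $\prod_{i\in S}d_i$, with equality for $S=[r]$. Hence

$$\operatorname{Gr}(z_1,\dots,z_r)\le\prod_j\operatorname{Gr}(z_i:i\in S_j)^{\beta_j}.\tag{2}$$

Write $H_i=\sum_{x=1}^rz_{i,x}z_{i,x}^*$. By the Cauchy–Binet formula,

$$\delta(S)=\sum_{x\in[r]^S}\operatorname{Gr}(z_{i,x_i}:i\in S).$$

Apply (2) to each term of $\delta([r])$, and then apply (1). ∎

*Proof of Theorem B.* The inequality is preserved under Hausdorff limits and under separate dilations of the bodies. So we may assume that all the bodies are lattice polytopes.

Choose a lattice polytope $Q$ whose normal fan is smooth and refines all their normal fans. Replace each polytope $P$ by $lP+Q$, and let $l\to\infty$ at the end. The polytopes then define very ample divisors on one smooth projective toric variety. Their intersection numbers are $n!$ times the corresponding mixed volumes [7, §§3.4, 5.4].

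By Bertini's theorem, general members of the linear systems of $M_1,\dots,M_{n-r}$ meet in a smooth connected projective variety $X$ of dimension $r$. On $X$, choose Kähler forms $\eta_i$ in the classes of the $L_i$.

Yau's theorem [19] says that every Kähler class on a compact connected Kähler manifold contains a form whose top power is proportional to any prescribed smooth positive volume form. We can therefore choose a Kähler form $\omega$ in the class of $A$ such that $\eta_1\wedge\dots\wedge\eta_r$ is a constant multiple of $\omega^r$.

At each point of $X$, let $H_i$ be the matrix of $\eta_i$ in an $\omega$-unitary frame. Expanding $(\omega+\sum_it_i\eta_i)^r$ gives

$$\delta(S)\,\omega^r=\frac{r!}{(r-|S|)!}\,\omega^{r-|S|}\wedge\bigwedge_{i\in S}\eta_i.$$

Let $\mathbb E$ denote the average over $X$ with respect to $\omega^r$. Then $\mathbb E\,\delta(S)=\pi(S)$, and $\delta([r])$ is constant. Lemma 1 and Jensen's inequality give

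$$\log\pi([r])=\mathbb E\log\delta([r])\le\sum_j\beta_j\,\mathbb E\log\delta(S_j)\le\sum_j\beta_j\log\pi(S_j).$$

For equality, consider

$$A_r=\Big\{x\in\mathbb R_{\ge0}^n:\ \max_{i\le r}x_i+\sum_{i>r}x_i\le1\Big\}.$$

For $I\subseteq[r]$, let $A_r^I$ be its projection obtained by deleting the coordinates in $I$. A beta integral gives

$$\operatorname{vol}_{n-|I|}(A_r^I)=\frac{(r-|I|)!}{(n-|I|)!}.\tag{3}$$

Take $A=M_i=A_r$ and $L_i=[0,e_i]$. Then $v(S)=(r-|S|)!/n!$, so $\pi(S)=1$ for every $S$. The partition into singletons now gives $b_{n,r}=r^r/r!$. ∎

## 3. Proof of Theorem A

For $|k|\le n$ put

$$u(k)=\frac{n!}{(n-|k|)!\prod_ik_i!}\cdot\frac{V(A[n-|k|],B_1[k_1],\dots,B_m[k_m])}{|A|},$$

and put $u(k)=0$ otherwise. Then $|A+B_S|/|A|$ is the sum of $u(k)$ over all $k$ supported in $S$. Let $k_S$ denote $k$ with its entries outside $S$ replaced by zero.

Fix $k$ with $1\le r=|k|\le n$, and split $[r]$ into blocks $I_i$ of sizes $k_i$. The sets $\bigcup_{i\in S_j}I_i$, with weights $\beta_j$, form a fractional partition of $[r]$. Apply Theorem B with $L_l=B_i$ for $l\in I_i$ and with every $M_l=A$. For $S\subseteq[m]$,

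$$\pi\Big(\bigcup_{i\in S}I_i\Big)=\frac{\binom r{k(S)}}{\binom n{k(S)}}\,u(k_S)\prod_{i\in S}k_i!.$$

The factors $k_i!$ cancel, and we obtain

$$u(k)\le D(k)\prod_ju(k_{S_j})^{\beta_j}.\tag{4}$$

This also holds for $k=0$. Summing over $k$ and using (1) proves the inequality.

For optimality, take $A=A_r$ and $B_i=t\sum_{l\in I_i}[0,e_l]$. By (3), as $t\to\infty$,

$$\frac{|A+B_S|}{|A|}\sim t^{k(S)}\binom n{k(S)}\Big/\binom r{k(S)}.$$

Since $\sum_j\beta_jk(S_j)=r$, this forces $C\ge D(k)$.

For two summands, with $\ell=n-j-k$, we have

$$D(j,k)=\frac{(n-j)!\,(n-k)!\,(n-\ell)!}{n!\,j!\,k!\,\ell!}.\tag{5}$$

This is symmetric in $j,k,\ell$. If $k\ge j+2$, replacing $(j,k)$ by $(j+1,k-1)$ does not decrease it, because

$$k(n+1-k)-(j+1)(n-j)=(k-j-1)\ell\ge0.$$

So a balanced triple is maximal, and Stirling's formula gives the asymptotics.

Finally, $\binom r{k_i}/\binom n{k_i}\le(r/n)^{k_i}$, with equality when $k_i\le1$. This gives the formula for $\sup_mc_{n,m}$. The last bound follows from $\binom nr(r/n)^r\le(1-r/n)^{-(n-r)}\le e^{n/e}$. ∎

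## 4. Proof of Theorem C

### 4.1. Reduction to regular kernels

Call $g=e^{-v}$ *regular* if $v$ is smooth and $cI\le D^2v\le CI$ on $\mathbb R^n$ for some $0<c\le C$. We may assume that $f$ has compact support and that every $g_i$ is regular.

To see this, first use monotone convergence to assume that all the functions are supported in a centred ball of radius $R$. Write one of the $g_i$ as $g=\exp(-\sup_j\ell_j)$ with affine functions $\ell_j$, the first $2n$ of which are $\pm x_l-C$ for a large $C$. By compactness and dominated convergence,

$$\int f\star\exp\big(-\max_{j\le k}\ell_j\big)\ \downarrow\ \int f\star g.$$

For fixed $k\ge 2n$, set

$$v_\varepsilon=\varepsilon\log\Big(\frac1k\sum_{j\le k}e^{\ell_j/\varepsilon}\Big)+\varepsilon(\|x\|^2-R^2).$$

Then $e^{-v_\varepsilon}$ is regular and at least $g$, while $v_\varepsilon\ge\max_{j\le k}\ell_j-\varepsilon(\log k+R^2)$. Replacing $g$ by $e^{-v_\varepsilon}$ therefore does not decrease the left side of the theorem, and changes the right side by as little as we wish.

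Write $g_i=e^{-v_i}$ and $G=g_1\star\dots\star g_m$. The Legendre transform of $-\log G$ is $\sum_iv_i^*$, so $G$ is also regular.

### 4.2. Contact measures

Let $\mathcal U$ be the set of compactly supported upper semicontinuous functions $\mathbb R^n\to[0,\infty)$. These need not be log-concave. For a regular kernel $g=e^{-v}$ and $\varphi\in\mathcal U$, put $N_g(\varphi)=\int\varphi\star g$.

If $\varphi\not\equiv0$, the function

$$U(x)=-\log(\varphi\star g)(x)=\min_a\big(v(x-a)-\log\varphi(a)\big)$$

is finite and semiconcave. Wherever $U$ is differentiable, hence almost everywhere, the maximizer of $a\mapsto\varphi(a)g(x-a)$ is unique and equals

$$a_\varphi(x)=x-\nabla v^*(\nabla U(x)).$$

Define the *contact measure* $w_\varphi^g$ by

$$\int\chi\,dw_\varphi^g=\int\chi(a_\varphi(x))\,g(x-a_\varphi(x))\,dx,$$

and put $w_0^g=0$. This measure is concentrated on $\{\varphi>0\}$. It is finite because $\sup_{a\in K}g(x-a)$ is integrable for compact $K$. The same bound justifies the limits under integral signs below.

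For $0<\theta<1$, write $(\theta\cdot\varphi)(a)=\varphi(a/\theta)^\theta$.

**Lemma 2.** *Fix a regular kernel $g$ and omit it from the notation. Let $\varphi,\psi\in\mathcal U$.*

(a) *We have $\int\varphi\,dw_\varphi=N(\varphi)$ and*

$$\int(\psi-\varphi)\,dw_\varphi\le N(\psi)-N(\varphi)\le\int(\psi-\varphi)\,dw_\psi.$$

(b) *If $\varphi\not\equiv0$, the right derivative of $N((1-\varepsilon)\varphi+\varepsilon\psi)$ at $\varepsilon=0$ is $\int(\psi-\varphi)\,dw_\varphi$.*

(c) *If $\varphi\le\psi$, then $w_\psi\le w_\varphi$ on the set $\{\varphi=\psi\}$.*

(d) *For every Borel set $E$, $w_{\theta\cdot\varphi}(\theta E)\le w_\varphi(E)$.*

*Proof.* By definition, $\int\psi\,dw_\varphi\le N(\psi)$, with equality for $\psi=\varphi$. This gives (a). For (c), a maximizer for $\psi$ at which $\varphi=\psi$ is also a maximizer for $\varphi$.

For (b) and (d), we use a consequence of upper semicontinuity. If the maximizer at $x$ is unique and $\varphi(a_k)g(x-a_k)\to(\varphi\star g)(x)$, then

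$$a_k\to a_\varphi(x)\quad\text{and}\quad\varphi(a_k)\to\varphi(a_\varphi(x)).\tag{6}$$

For (b), put $\varphi_\varepsilon=(1-\varepsilon)\varphi+\varepsilon\psi$, and let $a_\varepsilon$ be a maximizer for $\varphi_\varepsilon$ at $x$. Then

$$\frac{(\varphi_\varepsilon\star g)(x)-(\varphi\star g)(x)}\varepsilon\le(\psi-\varphi)(a_\varepsilon)\,g(x-a_\varepsilon).$$

By (6) and the upper semicontinuity of $\psi$, the upper limit of the right side is at most $(\psi-\varphi)(a_\varphi(x))\,g(x-a_\varphi(x))$ almost everywhere. The reverse Fatou lemma gives the upper bound on the derivative, and (a) gives the lower bound.

For (d), suppose first that $\varphi$ has finite support $F$. For $a\in F$, the mass $w_\varphi(\{a\})$ is the integral of $g$ over the set of $\tau$ satisfying

$$v(\tau+a-b)-v(\tau)\ge\log\varphi(b)-\log\varphi(a)\qquad\text{for all }b\in F.$$

The mass $w_{\theta\cdot\varphi}(\{\theta a\})$ has the same description, with the left side replaced by

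$$\theta^{-1}\big(v(\tau+\theta(a-b))-v(\tau)\big).$$

By convexity of $v$, this replacement can only shrink the set. This proves (d) for finite support.

In general, choose increasing finite sets $F_k\subseteq\{\varphi>0\}$ such that the points $(a,\varphi(a))$ with $a\in\bigcup_kF_k$ are dense in the graph over $\{\varphi>0\}$. For $\varphi_k=\varphi\mathbf 1_{F_k}$ we have $\varphi_k\star g\uparrow\varphi\star g$. By (6), $w_{\varphi_k}\to w_\varphi$ weakly. Likewise $w_{\theta\cdot\varphi_k}\to w_{\theta\cdot\varphi}$, and the inequality between the measures passes to the limit. ∎

From now on write $N=N_G$, $w_\varphi=w_\varphi^G$, and

$$\mathcal F_\lambda=\{\varphi\in\mathcal U:\ w_\varphi\le\lambda\,dx\}.$$

This class is closed under translations and multiplication by positive constants. By (c), it is closed under finite maxima. By (d),

$$\varphi\in\mathcal F_\lambda\ \Longrightarrow\ \theta\cdot\varphi\in\mathcal F_{\lambda\theta^{-n}}.\tag{7}$$

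### 4.3. A local Plünnecke inequality

**Lemma 3.** *If $\varphi\in\mathcal F_\lambda$ and $\chi\ge0$ is a bounded Borel function, then*

$$\lambda^{1/m-1}\int\chi\,dw_\varphi\le\prod_{i=1}^m\left(\int\chi\,dw_\varphi^{g_i}\right)^{1/m}.$$

*Proof.* Assume $\varphi\not\equiv0$, and let $U=-\log(\varphi\star G)$. By Alexandrov's theorem [18, Theorem 14.25], there is a Borel set $\Omega$ of full measure on which $\nabla U$ is differentiable relative to its domain, with symmetric derivative $Z$. On $\Omega$ define

$$\tau_i=\nabla v_i^*(\nabla U),\qquad a=x-\sum_i\tau_i,\qquad y_i=a+\tau_i.$$

Then $a=a_\varphi(x)$ for the kernel $G$, and $G(x-a)=\prod_ig_i(\tau_i)$. These maps are continuous and approximately differentiable on $\Omega$, so the area formula applies to them there [3, 3.1.8 and 3.2.5].

Put $P_i=D^2v_i^*(\nabla U)$ and $P=\sum_iP_i$. The Jacobians of $a$ and $y_i$ are

$$J=\det(I-PZ),\qquad J_i=\det(I-(P-P_i)Z).$$

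*Step 1: $G(x-a)\le\lambda J$ almost everywhere.* The function $-\log G(\cdot-a(x))-\log\varphi(a(x))$ touches $U$ from above at $x$. Hence $Z\le P^{-1}$ and $J\ge0$. For compact $E\subseteq\Omega$,

$$\int_EG(x-a(x))\,dx\le w_\varphi(a(E))\le\lambda|a(E)|\le\lambda\int_EJ.$$

This proves the claim. In particular, $Z<P^{-1}$ almost everywhere.

*Step 2: $J^{m-1}\le\prod_iJ_i$ wherever $Z<P^{-1}$.* For $t\in[0,1]^m$, put $Q=P-\sum_it_iP_i$. Since $0\le Q\le P$, we have $Q^{1/2}ZQ^{1/2}<I$. So $\Psi(t)=\log\det(I-QZ)$ is defined. The matrix $K=Z(I-QZ)^{-1}$ is symmetric, and

$$\partial_i\partial_j\Psi=-\operatorname{tr}(P_iKP_jK)\le0.$$

Therefore

$$\Psi(1,\dots,1)-\Psi(0)\le\sum_i\big(\Psi(e_i)-\Psi(0)\big).$$

This is the claim, since $\Psi(1,\dots,1)=0$, $\Psi(0)=\log J$ and $\Psi(e_i)=\log J_i$.

*Step 3: change of variables.* For every $b$,

$$\varphi(b)g_i(y_i-b)\prod_{j\ne i}g_j(\tau_j)\le\varphi(b)G(x-b)\le\varphi(a)\prod_jg_j(\tau_j).$$

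Thus $a(x)$ is also a maximizer for the kernel $g_i$ at the point $y_i(x)$.

For almost every $y$, the maximizer for $g_i$ at $y$ is unique. For such $y$, the equation $y_i(x)=y$ determines $a$, then $\tau_i$, then $\nabla U(x)=\nabla v_i(\tau_i)$, and finally $x$. So almost every $y$ has at most one preimage. The area formula gives

$$\int\chi\,dw_\varphi^{g_i}\ge\int_\Omega\chi(a)\,g_i(\tau_i)J_i\,dx.$$

By Hölder's inequality and Steps 2 and 1,

$$\prod_i\left(\int\chi\,dw_\varphi^{g_i}\right)^{1/m}\ge\int_\Omega\chi(a)\,G(x-a)^{1/m}J^{1-1/m}\,dx\ge\lambda^{1/m-1}\int\chi\,dw_\varphi.\qquad∎$$

### 4.4. The obstacle problem

For each $\lambda>0$, choose a minimizer $f_\lambda$ of

$$N(\varphi)-\lambda\int\varphi\qquad\text{over }\varphi\in\mathcal U,\ \varphi\le f.\tag{8}$$

A minimizer exists. Indeed, identify $\varphi$ with the compact set $\{(a,t):a\in\operatorname{supp}f,\ 0\le t\le\varphi(a)\}$. These sets form a compact family in the Hausdorff metric. On this family $N$ is continuous, and the volume $\int\varphi$ is upper semicontinuous.

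We have $N(\varphi)\ge(\max G)\int\varphi$, and $N(\varphi)>0$ unless $\varphi\equiv0$. Hence $f_\lambda\equiv0$ for $\lambda<\max G$. Comparison with $f$ gives $\lambda\int(f-f_\lambda)\le N(f)$, so $\int f_\lambda\to\int f$ as $\lambda\to\infty$.

If $f_\lambda\not\equiv0$, Lemma 2(b) shows that every competitor $\psi$ in (8) satisfies

$$\int(\psi-f_\lambda)\,dw_{f_\lambda}\ge\lambda\int(\psi-f_\lambda).\tag{9}$$

Take $\psi=(1-\chi)f_\lambda$ with continuous $0\le\chi\le1$. This gives $f_\lambda\,dw_{f_\lambda}\le\lambda f_\lambda\,dx$. Since $w_{f_\lambda}$ is concentrated on $\{f_\lambda>0\}$, every minimizer of (8) belongs to $\mathcal F_\lambda$.

**Lemma 4.** *Suppose $\varphi\le f$ and $\varphi\in\mathcal F_{\lambda'}$ with $\lambda'<\lambda$. Then $\psi=\max(\varphi,f_\lambda)$ satisfies $\int\psi=\int f_\lambda$ and $N(\psi)=N(f_\lambda)$. In particular, $\psi$ also minimizes (8), and $N(\varphi)\le N(f_\lambda)$.*

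*Proof.* On $\{\psi>f_\lambda\}$ we have $\psi=\varphi$. Minimality and Lemma 2(a),(c) give

$$\lambda\int(\psi-f_\lambda)\le N(\psi)-N(f_\lambda)\le\int(\psi-f_\lambda)\,dw_\psi\le\lambda'\int(\psi-f_\lambda).$$

So all these quantities vanish. ∎

For $t>0$ define

$$\Phi(t)=N(f_{t^{-n}})/N(f).$$

This function takes values in $[0,1]$, vanishes for large $t$, and is nonincreasing by Lemma 4. The log-concavity of $f$ enters through the next lemma.

**Lemma 5.** *The function $\Phi(t)^{1/t}$ is nonincreasing.*

*Proof.* Let $0<t'<t$, let $t'/t<\theta<1$, and put $\varphi=f_{t^{-n}}$. For a nonempty finite set $F\subseteq\{f>0\}$, define

$$\varphi_F(z)=\max_{b\in F}\ f(b)^{1-\theta}\,(\theta\cdot\varphi)\big(z-(1-\theta)b\big).$$

The log-concavity of $f$ gives $\varphi_F\le f$. By (7) and the closure properties stated before it, $\varphi_F\in\mathcal F_{(\theta t)^{-n}}$. Lemma 4 therefore gives $N(\varphi_F)\le\Phi(t')N(f)$.

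The log-concavity of $G$ gives

$$(\varphi_F\star G)(\theta x+(1-\theta)y)\ge(\varphi\star G)(x)^\theta\,\big((f\mathbf 1_F)\star G\big)(y)^{1-\theta}.$$

By the Prékopa–Leindler inequality, $N(\varphi_F)\ge N(\varphi)^\theta N(f\mathbf 1_F)^{1-\theta}$. As in the proof of Lemma 2(d), $\sup_FN(f\mathbf 1_F)=N(f)$. Thus $\Phi(t')\ge\Phi(t)^\theta$. Let $\theta\downarrow t'/t$. ∎

### 4.5. Summing the layers

Put $s=n-n/m$ and $\mu(\sigma)=\int_0^\infty\sigma t^{\sigma-1}\Phi(t)\,dt$ for $\sigma>0$. We claim that

$$\int f\le N(f)\,\mu(n),\qquad\prod_iN_{g_i}(f)^{1/m}\ge N(f)\,\mu(s).\tag{10}$$

Fix $\rho>1$. For $k\in\mathbb Z$, set $\lambda_k=\rho^k$, $t_k=\lambda_k^{-1/n}$ and $\varphi_k=f_{\lambda_k}$. Starting from an index where $\varphi_k\equiv0$, successively replace $\varphi_{k+1}$ by $\max(\varphi_k,\varphi_{k+1})$. By Lemma 4, this gives an increasing sequence of minimizers with the same integrals and the same values of $N$.

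Write $\chi_k=\varphi_{k+1}-\varphi_k$ and $\Delta_k=N(\varphi_{k+1})-N(\varphi_k)$. The minimality of $\varphi_k$ and $\varphi_{k+1}$ gives

$$\lambda_k\int\chi_k\le\Delta_k\le\rho\lambda_k\int\chi_k.\tag{11}$$

Consequently,

$$\int f=\sum_k\int\chi_k\le\sum_kt_k^n\Delta_k.\tag{12}$$

Next, for every $k$,

$$\prod_i\big(N_{g_i}(\varphi_{k+1})-N_{g_i}(\varphi_k)\big)^{1/m}\ge\rho^{-1}t_k^s\Delta_k.\tag{13}$$

There are two cases.

- If $\varphi_k\not\equiv0$, Lemmas 2(a) and 3 bound the left side below by $t_k^s\int\chi_k\,dw_{\varphi_k}$. By (9) and (11), this integral is at least $\Delta_k/\rho$.
- If $\varphi_k\equiv0$, apply Lemma 3 with $\varphi=\chi=\varphi_{k+1}$. It gives the lower bound $t_{k+1}^s\Delta_k\ge\rho^{-1}t_k^s\Delta_k$.

Sum (13), using Hölder's inequality and $\varphi_k\le f$, to obtain

$$\prod_iN_{g_i}(f)^{1/m}\ge\rho^{-1}\sum_kt_k^s\Delta_k.\tag{14}$$

Summation by parts gives

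$$\sum_kt_k^\sigma\Delta_k=N(f)\sum_k\Phi(t_{k+1})\,(t_k^\sigma-t_{k+1}^\sigma).$$

As $\rho\downarrow1$, these Riemann sums converge to $N(f)\mu(\sigma)$. So (12) and (14) prove (10).

We finish with the classical single-crossing argument for Berwald-type moment inequalities. By (10), $\Phi$ is not identically zero. Choose $c>0$ with $\mu(s)=\Gamma(1+s)c^{-s}$, that is,

$$\int_0^\infty\big(\Phi(t)-e^{-ct}\big)t^{s-1}\,dt=0.$$

By Lemma 5, there is $t_0\in[0,\infty)$ such that $\Phi(t)-e^{-ct}$ is nonnegative for $t<t_0$ and nonpositive for $t>t_0$. Hence

$$\int_0^\infty\big(\Phi(t)-e^{-ct}\big)\big(t^{n-s}-t_0^{n-s}\big)t^{s-1}\,dt\le0,$$

which says that $\mu(n)\le n!\,c^{-n}$. Since $n(m-1)=sm$, (10) now gives

$$\left(\int f\right)^{m-1}N(f)\le N(f)^m\,(n!)^{m-1}c^{-sm}\le\frac{(n!)^{m-1}}{\Gamma(1+s)^m}\prod_iN_{g_i}(f).$$

This is the inequality of Theorem C.

### 4.6. The lower bound

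Let $f(x)=e^{-\max_lx_l}$ on $\mathbb R_{\ge0}^n$, and $f=0$ elsewhere. Then $\int f=n!$, and for every convex body $B$,

$$\int f\star\mathbf 1_B=\int_0^\infty e^{-h}\,\big|[0,h]^n+B\big|\,dh.$$

This is continuous in $B$, so we may test the inequality on indicators of lower-dimensional bodies.

Split $[n]$ into blocks $I_i$ of sizes $k_i$, and let $g_i$ be the indicator of $t\sum_{l\in I_i}[0,e_l]$. As $t\to\infty$,

$$\int f\star g_i\sim(n-k_i)!\,t^{k_i},\qquad\int f\star g_1\star\dots\star g_m\sim t^n.$$

This proves the lower bound. Take the $k_i$ as equal as possible. The two bounds coincide if $m\mid n$. In general their ratio is $1+O_m(1/n)$, by Taylor's theorem and the estimate $(\log\Gamma)''(x)=O(1/x)$ for $x\ge1$. ∎

## 5. Two consequences

### 5.1. Firey sums

For convex bodies containing the origin, $A\oplus_pB$ has support function $(h_A^p+h_B^p)^{1/p}$, and $A\oplus_\infty B=\operatorname{conv}(A\cup B)$. Let $c_n(p)$ be the least constant in

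$$|A|\,|A\oplus_pB\oplus_pC|\le c_n(p)\,|A\oplus_pB|\,|A\oplus_pC|.$$

**Corollary 6.** *For even $n$, $c_n(\infty)=\binom n{n/2}$. For every $1\le p\le\infty$,*

$$\lim_{n\to\infty}c_n(p)^{1/n}=2\,(2-2^{-p})^{-1/p}.$$

*Proof.* The case $p=1$ is Theorem A. Let $p>1$ and $1/p+1/q=1$. The anti-blocking examples of [13, Section 5] give

$$c_n(p)\ge\max_{j+k+\ell=n}D(j,k)\,\frac{\Gamma(1+\ell/q)\,\Gamma(1+n/q)}{\Gamma(1+(n-j)/q)\,\Gamma(1+(n-k)/q)},\tag{15}$$

with $D$ as in (5). For $p=\infty$, the right side is $\binom n{\lfloor n/2\rfloor}$.

For the matching upper bound, assume by approximation that the origin is interior to all three bodies. Apply Theorem C to the functions $e^{-\|x\|_K}$ for $K=A,B,C$. Their integrals are $n!|K|$, and their sup-convolutions correspond to convex hulls. This proves the first assertion.

For general $p$, the body $A\oplus_pB\oplus_pC$ is the union of the sums $t_0A+t_1B+t_2C$ with $t_i\ge0$ and $\sum_it_i^q=1$. Round each $t_i^q$ up to a multiple of $1/n$. This covers the body by at most $(n+1)^3$ sums with $\sum_it_i^q\le1+3/n$. Expanding their volumes and maximizing each monomial gives, in the notation of Section 3,

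$$\frac{|A\oplus_pB\oplus_pC|}{|A|}\le e^3(n+1)^5\max_{j+k+\ell=n}u(j,k)\left(\frac{j^jk^k\ell^\ell}{n^n}\right)^{1/q}.$$

A single Minkowski sum contained in $A\oplus_pB$ gives

$$\frac{|A\oplus_pB|}{|A|}\ge u(j,0)\left(\frac{j^j(n-j)^{n-j}}{n^n}\right)^{1/q},$$

and similarly for $C$. By (4) and Stirling's formula, (15) is therefore sharp up to a factor polynomial in $n$.

It remains to compute its exponential rate. With $j=xn$, $k=yn$ and $\eta(t)=t\log t$, the logarithm of the rate is the maximum of

$$\eta(x+y)-\eta(x)-\eta(y)+\frac1p\big(\eta(1-x)+\eta(1-y)-\eta(1-x-y)\big)$$

over $x,y\ge0$ with $x+y\le1$. For fixed $x+y$, this expression is symmetric and concave, so we may take $x=y$. Its derivative in $x$ is then $\log4+\frac2p\log\frac{1-2x}{1-x}$. The maximum occurs at $\frac{1-2x}{1-x}=2^{-p}$ and equals $\log2-\frac1p\log(2-2^{-p})$. ∎

### 5.2. Ratios of volume to projection volume

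Fix $1\le i<n$. Let $W(K)$ be either the $i$-th intrinsic volume of $K$ or the volume $|P_EK|$ of its projection onto a fixed $i$-dimensional subspace $E$.

Questions of V. Milman and of Dembo, Cover and Thomas [2] concern the superadditivity of $|K|/W(K)$ for $i=n-1$. Even monotonicity under Minkowski addition fails for $n\ge3$ [5]. The next result measures both failures. Its upper bounds need only the two-set inequality of [8].

**Corollary 7.** *For full-dimensional convex bodies, the optimal constant in*

$$\frac{|A|}{W(A)}\le\kappa\,\frac{|A+B|}{W(A+B)}$$

*is $\kappa=\max_{0\le l\le i}D(l,n-i)$. For $i=n-1$, this equals $\lfloor(n+1)^2/4\rfloor/n$, and the optimal constant in*

$$\frac{|A|}{W(A)}+\frac{|B|}{W(B)}\le R_n\,\frac{|A+B|}{W(A+B)}$$

*satisfies $R_n\sim n/2$.*

Thus the constant found in [13] for anti-blocking $A$ and $-B$ holds for all bodies in the one-term inequality. For $i=n-1$, the two-term inequality needs a constant asymptotically twice as large.

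*Proof.* Put $j=n-i$. Up to a constant factor, $W(K)=V(K[i],C[j])$, where $C$ is the unit ball of $\mathbb R^n$ or of $E^\perp$. Apply (4) to the pair $B,C$:

$$\frac{W(A+B)}{W(A)}=\sum_{l=0}^i\frac{u(l,j)}{u(0,j)}\le\kappa\sum_{l=0}^iu(l,0)\le\kappa\,\frac{|A+B|}{|A|}.$$

It suffices to prove the lower bounds for projections. Indeed, contracting along $E^\perp$ multiplies all volumes by a common factor, while the $i$-th intrinsic volume tends to $|P_E\,\cdot|$.

For the first assertion, take $A=A_{j+l}$, $E^\perp=\operatorname{span}(e_1,\dots,e_j)$ and $B=t\sum_{h=j+1}^{j+l}[0,e_h]$. By (3), the required constant tends to $D(l,j)$ as $t\to\infty$. For $j=1$ we have $D(l,1)=(n-l)(l+1)/n$, which gives the stated value.

Adding the one-term inequalities for $A$ and $B$ gives $R_n\le(n+1)^2/(2n)$.

For the lower bound, let $n$ be large and $d=\lfloor n/2-n^{2/3}\rfloor$. Use nonnegative coordinates $(x,y,z,t)\in\mathbb R^{n-2d-1}\times\mathbb R^d\times\mathbb R^d\times\mathbb R$, and let $E=\{t=0\}$. Put

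$$A=\big\{\|x\|_1+\|y\|_1+\max(t,\|z\|_\infty/\varepsilon)\le1\big\},$$

and define $B$ by exchanging $y$ and $z$. By (3),

$$|A|/|P_EA|=|B|/|P_EB|=(d+1)/n.$$

As $\varepsilon\to0$, the sum $A+B$ tends to

$$K=\{\|x\|_1+\|y\|_1+\|z\|_1+t\le2,\ \ \|y\|_1\le1,\ \ \|z\|_1\le1\}.$$

Clearly $|K|\le2^n/n!$. For a uniform point of the simplex $\{\|x\|_1+\|y\|_1+\|z\|_1\le2\}$, each of $\|y\|_1/2$ and $\|z\|_1/2$ has a beta distribution with mean $d/n$ and variance at most $1/(4n)$. Chebyshev's inequality gives $|P_EK|=(1-o(1))\,2^{n-1}/(n-1)!$.

Hence $|K|/|P_EK|\le(2+o(1))/n$, and $R_n\ge(1/2-o(1))\,n$. ∎

## References

1. S. Bobkov, M. Madiman, *Reverse Brunn–Minkowski and reverse entropy power inequalities for convex measures*, J. Funct. Anal. 262 (2012).
2. A. Dembo, T. Cover, J. Thomas, *Information theoretic inequalities*, IEEE Trans. Inform. Theory 37 (1991).
3. H. Federer, *Geometric Measure Theory*, Springer, 1969.
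4. H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).
5. M. Fradelizi, A. Giannopoulos, M. Meyer, *Some inequalities about mixed volumes*, Israel J. Math. 135 (2003).
6. M. Fradelizi, M. Madiman, A. Zvavitch, *Sumset estimates in convex geometry*, IMRN (2024); arXiv:2206.01565.
7. W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
8. J. Hu, J. Xiao, *Intersection theoretic inequalities via Lorentzian polynomials*, arXiv:2304.04191.
9. J. Huh, M. Michałek, B. Wang, J. Xiao, *Correlation inequalities for volume polynomials*, arXiv:2610.34562.
10. C. Jiang, Z. Li, *Algebraic reverse Khovanskii–Teissier inequality via Okounkov bodies*, arXiv:2112.02847.
11. B. Lehmann, J. Xiao, *Correspondences between convex geometry and complex geometry*, arXiv:1607.06161.
12. M. Madiman, A. Manui, B. Zawalski, A. Zvavitch, *Integral inequalities for α-convolutions of α-concave functions*, arXiv:2608.10456.
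13. A. Manui, C. S. Ndiaye, A. Zvavitch, *On the volume of sums of anti-blocking bodies*, arXiv:2409.14214.
14. C. S. Ndiaye, *A note on Bézout type inequalities for mixed volumes and Minkowski sums*, arXiv:2304.12065.
15. G. Petridis, *New proofs of Plünnecke-type estimates for product sets in groups*, Combinatorica 32 (2012).
16. D. Popovici, *Sufficient bigness criterion for differences of two nef classes*, Math. Ann. 364 (2016).
17. I. Soprunov, A. Zvavitch, *Bezout inequality for mixed volumes*, IMRN (2016), with corrigendum (2017); arXiv:1507.00765.
18. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
19. S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
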